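\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[A short proof of the Connector-Breaker threshold]{A short proof of the threshold for the Connector-Breaker game on random boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $(2:2)$ Connector-Breaker connectivity game, Connector tries to claim a spanning tree while keeping her graph connected at all times. Clemens, Kirsch and Mogge showed that the threshold probability for this game on $G_{n,p}$ is $n^{-2/3+o(1)}$. We give a short, self-contained proof. The probabilistic input is a first moment calculation for Breaker and a single union bound for Connector. The proof also narrows the window: asymptotically almost surely, Breaker wins if $p=o(n^{-2/3})$ and Connector wins if $p\geq n^{-2/3}\ln^2 n$.
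\end{abstract}

\maketitle

\section{Introduction}

In an $(m:b)$ Maker-Breaker game on a graph $G$, two players alternately claim free edges of $G$, Maker at most $m$ per round and Breaker at most $b$. Maker moves first and tries to build a prescribed structure. If $G$ is the binomial random graph $G_{n,p}$, then a win for Maker is an increasing property, and so it has a \emph{threshold probability}~\cite{BT}.

\medskip

{\bf Maker-Breaker connectivity game.}
Here Maker's goal is a spanning tree. The $(1:1)$ game was solved by Lehman~\cite{Leh}. For the $(1:b)$ game on $K_n$, results of Chv\'atal and Erd\H{o}s~\cite{CE} and of Gebauer and Szab\'o~\cite{GS} show that the winner changes at $b=(1+o(1))n/\ln n$. Stojakovi\'c and Szab\'o~\cite{SS} proved that Maker wins the $(1:1)$ game on $G_{n,p}$ from $p=(1+o(1))\ln n/n$ on, essentially as soon as the board is connected.

\medskip

{\bf Connector-Breaker games.}
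London and Pluh\'ar~\cite{LP} added the rule that Maker, now called \emph{Connector}, must keep her graph connected throughout. They showed that in the $(2:b)$ game on $K_n$ the winner still changes at a bias of order $n/\ln n$, and they asked about random boards. Clemens, Kirsch and Mogge found that there the new rule is a serious handicap.

\begin{thm}[\cite{CKM}]\label{main}
On $G\sim G_{n,p}$, the $(2:2)$ Connector-Breaker connectivity game has threshold probability $n^{-2/3+o(1)}$. That is, for each fixed $\eps>0$, a.a.s.\ Breaker wins if $p\leq n^{-2/3-\eps}$, and a.a.s.\ Connector wins if $p\geq n^{-2/3+\eps}$.
\end{thm}

Clemens, Gupta and Mogge~\cite{CGM} later obtained the upper bound even when Connector has to move along a walk and aims for a Hamilton cycle. We know of no other proofs. Both papers rest on long technical lemmas about the distribution of tree-like subgraphs of $G_{n,p}$. We avoid such lemmas and prove the following two statements, which together imply Theorem~\ref{main}.

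\begin{thm}\label{main_breaker}
If $p=o(n^{-2/3})$, then in the $(2:2)$ game on $G\sim G_{n,p}$, Breaker a.a.s.\ has a strategy that prevents Connector from ever reaching some vertex.
\end{thm}

\begin{thm}\label{main_connector}
If $p\geq n^{-2/3}\ln^2 n$, then in the $(2:2)$ game on $G\sim G_{n,p}$, Connector a.a.s.\ has a strategy to build a spanning tree.
\end{thm}

The basic ideas of both strategies come from~\cite{CKM}. Breaker defends a vertex $x$ by guarding the set that is obtained from the neighbourhood of $x$ by repeatedly adding vertices with two neighbours in the set. Connector attacks $x$ along a binary tree whose leaves are adjacent to $x$. She enters it through a vertex with four subtrees, and she uses the Box game to keep Breaker's degrees small.

The main simplification is on Connector's side. In~\cite{CKM}, a family of trees is fixed for each $x$ in advance, so one has to bound how many of them an edge of Breaker can destroy. This is done in different ways for different periods of the game. We instead grow the trees in the graph that Breaker has left at the moment when they are needed. This is possible because the sets of roots of such trees are large enough for a union bound over \emph{all} sets of their size. A single expansion property (Lemma~\ref{lem:exp}) then serves for the whole game.

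On Breaker's side, we expose the guarded set one vertex at a time instead of one generation at a time. This device is due to Scalia-Tomba~\cite{ST} and was used for bootstrap percolation on $G_{n,p}$ by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}. It replaces the induction in~\cite[Section~5]{CKM} by two expectations. We also express Breaker's invariant from~\cite{CKM} through an orientation, which shortens its verification.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects three standard tools. Sections~\ref{sec:breaker} and~\ref{sec:connector} give the strategies of Breaker and Connector. Each relies on one lemma about $G_{n,p}$, and these lemmas are proved in Sections~\ref{sec:traps} and~\ref{sec:trees}. Section~\ref{sec:concluding} contains some remarks.

\subsection{Notation and terminology}
At any moment of the game, $B$ is the graph of Breaker's edges and $V_C$ is the vertex set of Connector's graph. Connector \emph{reaches} a vertex when it enters $V_C$. She \emph{takes} an edge not in $B$ by claiming it, unless it is already hers. We write $G\setminus B$ for $G$ with the edges of $B$ deleted, $d_B(v)$ for the degree of $v$ in $B$, and $e(B)$ for the number of edges of $B$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is large.

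\section{Preliminaries}\label{sec:prelim}

\subsection{Box game}
We use the following well-known bound for the Box game of Chv\'atal and Erd\H{o}s~\cite{CE} (see also~\cite{HKSS}), and include the usual averaging proof.

\begin{lemma}\label{lem:box}
Start with at most $n$ empty boxes. In each step, a fullest box is discarded, possibly together with other boxes, and then at most $c$ items are added to the remaining boxes. Then no remaining box ever holds more than $c(1+\ln n)$ items.
\end{lemma}

\begin{proof}
Let $F_j$ be the fullest box chosen in step $j$, and let $F_{t+1}$ be any box that remains after step $t$. Let $a_j$ be the average content of $F_j,\ldots,F_{t+1}$ after $j-1$ steps. Omitting $F_j$ does not increase this average, so $a_{j+1}\leq a_j+c/(t+1-j)$. As $a_1=0$, we get $a_{t+1}\leq c(1+\frac12+\dots+\frac1t)\leq c(1+\ln n)$.
\end{proof}

\subsection{Probabilistic tools}
Apart from Markov's inequality we need two facts, for which see~\cite[Chapter~2]{JLR}.

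\begin{lemma}[Chernoff]\label{lem:chernoff}
If $Z$ is binomial, then $\Prob(Z<\Exp(Z)/2)\leq e^{-\Exp(Z)/8}$.
\end{lemma}

\begin{lemma}[Harris]\label{lem:harris}
Increasing events $\mathcal{E}_1,\ldots,\mathcal{E}_\ell$ in $G_{n,p}$ satisfy $\Prob(\bigcap_i\mathcal{E}_i)\geq\prod_i\Prob(\mathcal{E}_i)$.
\end{lemma}

\section{Breaker's strategy}\label{sec:breaker}

\subsection{Defining traps}

\begin{dfn}
A \emph{trap} for a vertex $x$ of $G$ is a vertex set $S\ni x$, together with an orientation of the edges that meet $S$, such that
\begin{enumerate}
\item[(B1)] at most two arcs leave each vertex of $S$, and at most one arc leaves each other vertex;
\item[(B2)] every neighbour $v$ of $x$ lies in $S$, and $v\to x$ is the only arc leaving $v$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:trap}
Let $p=o(n^{-2/3})$. A.a.s., for every vertex $r$ of $G\sim G_{n,p}$ there is a trap that contains neither $r$ nor a neighbour of $r$.
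\end{lemma}

The proof is given in Section~\ref{sec:traps}.

\subsection{The strategy}

\begin{proof}[Proof of Theorem~\ref{main_breaker}]
Let $r$ be an end of Connector's first edge. We may regard the game as starting with $V_C=\{r\}$, with Connector claiming her edges one at a time, each incident to the current set $V_C$. After her first move, Breaker uses Lemma~\ref{lem:trap} to choose a trap $S$, for some vertex $x$, that avoids $r$ and its neighbours. A \emph{threat} is a free arc from $V_C$ to a vertex outside $V_C$. There is no threat at the start, and Breaker's strategy is to claim all threats in every move.

To see that he can do so, we show that \emph{each edge of Connector increases the number of threats by at most one}. An edge inside $V_C$ creates none. So suppose that she claims $uv$ with $u\in V_C$ and $v\notin V_C$. All new threats are arcs leaving $v$, and we apply (B1).
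\begin{itemize}
\item If $v\notin S$, then at most one arc leaves $v$.
\item If $v\in S$ and the edge is oriented $v\to u$, then at most one further arc leaves $v$.
\item If $v\in S$ and the edge is oriented $u\to v$, then she uses up one threat and creates at most two.
\end{itemize}
Hence there is no threat at the beginning of any of Connector's moves.

Now suppose that she reaches $x$ by claiming $vx$. By (B2) this edge was a threat. So it is the second edge of her move, and she reached $v$ by the first edge $uv$, where $u\neq x$. By (B2) again, $uv$ is oriented $u\to v$. It was therefore a threat at the beginning of her move, a contradiction.
\end{proof}

\section{Connector's strategy}\label{sec:connector}

In this section and in Section~\ref{sec:trees} we set
\[
L=\ln n,\qquad p=n^{-2/3}L^2,\qquad k=\lceil\log_2 L\rceil,\qquad a=\lceil n^{1/3}\rceil .
\]
It suffices to prove Theorem~\ref{main_connector} for this $p$. Indeed, a denser random graph has a spanning subgraph distributed as $G_{n,p}$, and Connector can ignore all other edges.

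\subsection{Defining good structures}

\begin{dfn}
Let $B\subset G$ and $x\in V(G)$. An \emph{$i$-tree} for $x$ is a complete rooted binary tree of height $i\geq0$ in $G\setminus B$ that avoids $x$ and whose $2^i$ leaves are all adjacent to $x$ in $G\setminus B$. A vertex $v$ is \emph{light} if $d_B(v)\leq L^2$, and \emph{heavy} otherwise.
\end{dfn}

The next lemma is essentially the base strategy of~\cite{CKM}.

\begin{lemma}\label{lem:base}
If it is Connector's turn and some $i$-tree for $x$ has its root in $V_C$, then she can reach $x$ within $\max\{i,1\}$ rounds.
\end{lemma}

\begin{proof}
For $i=0$ she takes the edge from the root to $x$. Let $i\geq1$. The \emph{branch} of a non-root vertex $v$ consists of the edge from $v$ to its parent, the edges of the subtree below $v$, and the edges from the leaves of this subtree to $x$. Before her $j$th move, Connector will have two vertices at depth $j$ whose parents lie in $V_C$ and whose branches contain no edge of $B$. For $j=1$ these are the children of the root.

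If $j<i$, she takes the edges from both vertices to their parents. The four children of the two vertices have disjoint branches, so two of these branches survive Breaker's reply. If $j=i$, she takes one of the two branches, which is a path of length two ending in $x$.
\end{proof}

\begin{lemma}\label{lem:structure}
A.a.s.\ $G\sim G_{n,p}$ has the following property. For every $B\subset G$, every light vertex $x$ and every set $Y$ of $a$ light vertices, at least one of the following holds.
\begin{enumerate}
\item[(S1)] For some $i\leq k$, there is an $i$-tree for $x$ with a heavy root.
\item[(S2)] There are four vertex-disjoint $k$-trees for $x$ and a vertex $z\neq x$ outside them such that, in $G\setminus B$, the vertex $z$ is adjacent to the four roots and to some $y\in Y$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:trees}.

\subsection{The strategy}
We now prove Theorem~\ref{main_connector}. Fix a vertex $r$. A.a.s.\ $G$ has the property in Lemma~\ref{lem:structure}, and $d_G(r)\geq np/3$ by Lemma~\ref{lem:chernoff}. Assume both.

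\medskip

{\bf Strategy description:}
Connector starts with $V_C=\{r\}$ and plays in phases. In each phase she chooses a vertex $x\notin V_C$ with $d_B(x)$ as large as possible, and reaches it within $k+2$ rounds. She repeats this until $V_C=V(G)$, at which point her graph contains a spanning tree.

\medskip

{\bf Strategy discussion:}
Suppose that she has completed $t\geq0$ phases in this way and has just chosen the next target $x$. We make two observations about this moment.

\begin{obs}\label{obs:light}
Every vertex outside $V_C$ is light.
\end{obs}

\begin{proof}
Regard each $v\notin V_C$ as a box with $d_B(v)$ items. Each phase discards a fullest box and adds at most $4(k+2)$ items. Lemma~\ref{lem:box} gives $d_B(v)\leq4(k+2)(1+L)\leq L^2$.
\end{proof}

\begin{obs}\label{obs:Y}
There is a set $Y$ of $a$ light vertices, each of which lies in $V_C$ or is adjacent to $r$ in $G\setminus B$.
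\end{obs}

\begin{proof}
We have $|V_C|\geq t$ and $2e(B)\leq4(k+2)t$, so at most $4(k+2)t/L^2\leq t/2$ vertices are heavy. If $t\geq2a$, we can thus choose $Y\subset V_C$. If $t<2a$, then Breaker's edges cover at most $8(k+2)a=o(np)$ vertices, and we choose $a$ uncovered neighbours of $r$.
\end{proof}

Apply Lemma~\ref{lem:structure} to $B$, $x$ and $Y$. In case (S1), the heavy root lies in $V_C$ by Observation~\ref{obs:light}, and Connector reaches $x$ within $k$ rounds by Lemma~\ref{lem:base}.

In case (S2), she uses one move to take $ry$ (if $y\notin V_C$) and $yz$. Consider each of the four trees together with the edge from its root to $z$ and the edges from its leaves to $x$. These four edge sets are disjoint, so Breaker's reply misses two of them. The two corresponding trees form, with $z$, a $(k+1)$-tree for $x$ whose root $z$ lies in $V_C$. By Lemma~\ref{lem:base} she reaches $x$ within $k+1$ further rounds.

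So Connector can complete every phase, which proves Theorem~\ref{main_connector}. \qed

\section{Traps for Breaker}\label{sec:traps}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Let $T=\lceil n^{1/3}\rceil$ and fix three vertices $x_1,x_2,x_3$. We build a list of vertices that begins with $x_1,x_2,x_3$. Put $S_j=\{x_j\}$, and run the following loop for $j=1,2,3$ in turn.

\begin{quote}
While the list has fewer than $T$ entries and some unlisted vertex is adjacent to $x_j$ or has at least two neighbours in $S_j$, append the first such vertex to the list and add it to $S_j$.
\end{quote}

Whenever a vertex is listed, we expose the pairs between it and all unlisted vertices, and we orient the edges that we find towards it. This information suffices to run the algorithm, and no pair is exposed twice. Hence, for a fixed vertex $v$ and $\ell$ fixed positions in the list, the probability that $v$ sends arcs to vertices in all these positions is at most $p^\ell$.

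Let $w(v)$ be the number of arcs leaving $v$, where arcs into $\{x_1,x_2,x_3\}$ are counted twice. A union bound over the positions gives
\begin{align*}
\Prob(w(v)\geq3)&\leq3Tp^2+(Tp)^3=o(1/n),\\
\Prob(w(v)\geq2)&\leq3p+(Tp)^2=o(T/n).
\end{align*}
By Markov's inequality, a.a.s.
\begin{enumerate}
\item[(i)] $w(v)\leq2$ for every $v$,
\item[(ii)] fewer than $T-3$ vertices have $w(v)=2$, and
\item[(iii)] $x_1,x_2,x_3$ are pairwise non-adjacent.
\end{enumerate}

Assume (i)--(iii). If $v$ is added to $S_j$, then its arcs into $S_j$ already contribute $2$ to $w(v)$, so by (i) no other arc leaves $v$. Together with (iii), this shows that there are no edges between different sets $S_j$. By (ii), the list never has $T$ entries, so each loop ends for lack of an eligible vertex. Consequently a vertex outside $S_j$, listed or not, is not adjacent to $x_j$ and has at most one neighbour in $S_j$. In view of (i), the set $S_j$ with the arcs that meet it satisfies (B1) and (B2). It is thus a trap for $x_j$.

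Finally, let $r$ be any vertex. If $r\in S_i$, then any $S_j$ with $j\neq i$ is as required. If $r$ is unlisted, then by (i) it has at most two listed neighbours, so one of the three traps contains none of them.
\end{proof}

\section{Good structures for Connector}\label{sec:trees}

\subsection{An expansion lemma}
Let $m=\lfloor1/p\rfloor$ and $q=2^{k+3}\leq16L$. Before exposing $G$, fix $q$ disjoint sets of $\lfloor n/q\rfloor$ vertices each, which we call \emph{blocks}. For vertex sets $X_1,\ldots,X_\ell$, not necessarily disjoint, write
\[
\sigma=\sum_{i=1}^{\ell}|X_i|
\qquad\text{and}\qquad
\mu=\frac{n}{10^4L}\prod_{i=1}^{\ell}\big(p|X_i|\big).
\]

\begin{lemma}\label{lem:exp}
A.a.s.\ the following holds for every $B\subset G$, every vertex $x$ and every block $W$. Let $1\leq\ell\leq5$, and let $X_1,\ldots,X_\ell$ be non-empty sets of at most $m$ light vertices each, with $\mu\geq L^2\sigma$. Then at least $\mu$ vertices of $W\setminus\{x\}$ have, in $G\setminus B$, a neighbour in every $X_i$.
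\end{lemma}

\begin{proof}
We first ignore $B$ and $x$. Fix $W$ and non-empty sets $X_1,\ldots,X_\ell$ of size at most $m$ with $\mu\geq L^2\sigma$. Let $Z$ be the number of vertices of $W\setminus\bigcup_iX_i$ that have a $G$-neighbour in every $X_i$. There are at least $\lfloor n/q\rfloor-5m\geq n/(20L)$ candidates, and they succeed independently. By Lemma~\ref{lem:harris} and since $p|X_i|\leq1$, each succeeds with probability at least
\[
\prod_i\big(1-e^{-p|X_i|}\big)\geq2^{-5}\prod_i\big(p|X_i|\big).
\]
So $Z$ is binomial with $\Exp(Z)\geq8\mu$, and Lemma~\ref{lem:chernoff} gives $\Prob(Z<3\mu)\leq e^{-\mu}\leq e^{-L^2\sigma}$. For given $\sigma$ there are at most $(5n)^\sigma$ tuples $(X_1,\ldots,X_\ell)$, and
\[
q\sum_{\sigma\geq1}\big(5ne^{-L^2}\big)^\sigma=o(1).
\]
Hence a.a.s.\ $Z\geq3\mu$ for all choices of $W$ and of the sets $X_i$.

Now let $B$ and $x$ be arbitrary. If the sets $X_i$ consist of light vertices, then at most $L^2\sigma\leq\mu$ vertices are joined to $\bigcup_iX_i$ by an edge of $B$. Discarding these vertices and $x$ leaves at least $2\mu-1\geq\mu$ vertices.
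\end{proof}

\subsection{Finding good structures}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Assume the property in Lemma~\ref{lem:exp}, and let $B$, $x$ and $Y$ be given. Suppose that (S1) fails, so that the roots of all $i$-trees for $x$ with $i\leq k$ are light. Put
\[
s_i=\min\{2^{2^i}a,\,m\}.
\]
Then $a\leq s_i\leq m$ and $s_{i+1}\leq s_i^2/a$. Moreover $s_k=m$, because $2^{2^k}\geq n^{\ln2}>n^{2/3}$.

\begin{clm}\label{cl:roots}
Let $0\leq i\leq k$ and let $U$ be a union of $2^{i+1}-1$ blocks. Then at least $s_i$ vertices are roots of $i$-trees for $x$ that lie inside $U$.
\end{clm}

For $i=0$, apply Lemma~\ref{lem:exp} with $W=U$ and the single set $X_1=\{x\}$. Here $\sigma=1$ and $\mu=n^{1/3}L/10^4$, which exceeds both $L^2\sigma$ and $s_0$.

For the step from $i<k$ to $i+1$, split $U$ into one block $W$ and two disjoint unions $U_1,U_2$ of $2^{i+1}-1$ blocks each. By induction, for $j=1,2$ there is a set $X_j$ of $s_i$ roots of $i$-trees inside $U_j$, and these roots are light. Now $\sigma=2s_i$ and
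\[
\mu=\frac{L^3}{10^4}\cdot\frac{s_i^2}{n^{1/3}}\geq\max\{L^2\sigma,\,s_{i+1}\}.
\]
By Lemma~\ref{lem:exp}, at least $s_{i+1}$ vertices of $W\setminus\{x\}$ have neighbours in both $X_1$ and $X_2$ in $G\setminus B$. Each of them is the root of an $(i+1)$-tree inside $U$. This proves the claim.

\medskip

Since $q>4(2^{k+1}-1)$, we can choose four disjoint unions $U_1,\ldots,U_4$ of $2^{k+1}-1$ blocks each, and one further block $W$. For $j\leq4$, Claim~\ref{cl:roots} gives a set $X_j$ of $m$ light roots of $k$-trees inside $U_j$. Let $X_5=Y$. As $(pm)^4\geq1/2$ and $\sigma\leq5/p$, we have
\[
\mu\geq\frac{npa}{2\cdot10^4L}\geq\frac{n^{2/3}L}{2\cdot10^4}\geq5n^{2/3}\geq L^2\sigma .
\]
So Lemma~\ref{lem:exp} yields a vertex $z\in W\setminus\{x\}$ with a neighbour in each of $X_1,\ldots,X_4,Y$ in $G\setminus B$. This is (S2).
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

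{\bf The order of the threshold.}
Theorems~\ref{main_breaker} and~\ref{main_connector} leave a gap of a factor $\ln^2n$, which we have not tried to optimize. Is the threshold of order exactly $n^{-2/3}$? For $2$-neighbour bootstrap percolation on $G_{n,p}$, the critical size of the initial set is asymptotically $1/(2np^2)$~\cite{JLTV}. This equals the typical degree $np$ when $p=(2n^2)^{-1/3}$. That value is therefore a natural candidate for a sharp threshold, but we have no proof.

\medskip

{\bf Walker-Breaker games.}
The strategy in Lemma~\ref{lem:base} branches out, so our argument does not recover the result of~\cite{CGM} for a player who has to move along a walk. It would be interesting to know whether the subdivided ternary trees used there can also be grown during the game.

\end{document}
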